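\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{bth}{Background Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defn}{Definition}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
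\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\pc}{^\wedge_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\haut}{\operatorname{haut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\subn}{\unlhd\!\unlhd\;}
\renewcommand{\phi}{\varphi}

\title[Extensions of fusion systems and fibrations]{Extensions of saturated fusion systems and fibrations of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

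\begin{document}

\begin{abstract}
We show that a saturated subsystem of a saturated fusion system is normal if and only if, up to $p$-completion, its classifying space is included as the fibre of a fibration. This leads to a classification of all extensions with a given kernel. The proof uses regular localities to describe the space of maps which realize the inclusion of a subnormal subsystem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extension problem for saturated fusion systems. Extensions of discrete groups are the same as fibrations of classifying spaces, but these fibrations do not in general survive $p$-completion. In the introduction of \cite{BCGLO2}, Broto, Castellana, Grodal, Levi and Oliver name this as an obstacle to a general theory of extensions of one $p$-local finite group by another. They treat central extensions, and extensions whose quotient is a $p$-group or a $p'$-group. Oliver and Ventura \cite{OV} study kernels which are $p$-groups, and Oliver \cite{O10} extends linking systems by finite groups of automorphisms.

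\smallskip

The most general results known to us are those of Gonz\'alez \cite{Gon}, obtained partly with Broto. He shows that fibre bundles of localities lead to normal subsystems under certain hypotheses, and leaves open how such bundles are related to Chermak's quotient localities. So three questions remained. Does every normal subsystem come from a fibration? Does every fibration give a normal subsystem? Which fibrations should one count in order to classify extensions? We answer these questions for all primes, with no hypothesis on the kernel or on the quotient.

\smallskip

Our method comes from Henke's work on normalizers and centralizers of subnormal subsystems \cite{He}. She writes a regular locality as $\L=E(\L)G$, where $E(\L)$ is the product of the components and $G$ is a finite group acting on all of $\L$. A partial subnormal subgroup is then controlled by a set of components and a subnormal subgroup of $G$. We use the action of $G$ to construct fibre bundles, and we use the resulting control of subnormal subsystems to compute mapping spaces. In particular, we obtain a topological meaning for her normalizers and centralizers.

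\subsection{Some background}

Throughout, $p$ is a prime and $p$-groups are finite. Maps are written on the left, and $c_g$ is the map $x\mapsto x^g=g^{-1}xg$. We follow \cite{AKO} for fusion systems and \cite{He} for localities. In particular, ``normal'' means normal in the sense of Aschbacher \cite[Definition~I.6.1]{AKO}, so the extension condition is included. If $\F$ is saturated over $S$ and $\hyp(\F)\leq R\leq S$, then
\[\F_R=\langle O^p(\Aut_\F(P))\colon P\leq R\rangle_R\]
is the subsystem of $p$-power index over $R$.

\smallskip

An \emph{equivalence} of spaces is a weak homotopy equivalence, and a \emph{mod $p$ equivalence} is an isomorphism on $\Fp$-homology. Fibres and cartesian squares are meant in the homotopy sense. We write $\map(X,Y)_f$ for the component of $f$, and $\map(X,Y)_0$ for the component of the constant maps.

\smallskip

By \cite{Ch13,O13,GL}, a saturated fusion system $\F$ over $S$ has an essentially unique centric linking system. Its $p$-completed nerve is denoted by $B\F$ and comes with a map $\theta\colon BS\rightarrow B\F$. We use the letter $\theta$ for every fusion system, and also for restrictions to subgroups. A \emph{classifying space} is a space equivalent to some $B\F$. The next theorem collects \cite[Proposition~1.12 and Theorems~4.4, 5.8, 6.3, 8.1]{BLO2}, \cite[Lemma~7.6]{CL} and the vanishing results of \cite{O13,GL}.

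\begin{bth}\label{bT:1}
Let $\F$ be a saturated fusion system over $S$ and let $Q$ be a $p$-group.
\begin{itemize}
\item[(a)] $B\F$ is $p$-complete, its homotopy groups are finite $p$-groups, and $\theta$ is injective on $\Fp$-cohomology.
\item[(b)] Every map $BQ\rightarrow B\F$ is homotopic to $\theta\circ B\rho$ for some $\rho\in\Hom(Q,S)$. Two homomorphisms $\rho,\rho'$ give homotopic maps if and only if $\rho'=\chi\rho$ for some $\chi\in\Hom_\F(\rho(Q),S)$.
\item[(c)] If $P\leq S$ is fully centralized, then $\map(BP,B\F)_\theta\simeq BC_\F(P)$, where the map from $BC_S(P)$ is adjoint to multiplication. The inclusion $B\F\rightarrow\map(BQ,B\F)_0$ is an equivalence.
\item[(d)] The space $\haut(B\F)$ of self-equivalences has a finite group of components $\Out(B\F)$, and its identity component is $BZ(\F)$. Every automorphism of $\F$ is induced by a self-equivalence. The stabilizer of the homotopy class of $\theta$ in $\Out(B\F)$ is a $p$-group, which is trivial if $p$ is odd.
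\end{itemize}
\end{bth}

Two consequences will be used without reference. By (a), a self-map $\alpha$ of $B\F$ with $\alpha\theta\simeq\theta$ is an equivalence. By (b), a map of classifying spaces induces a fusion preserving homomorphism of the underlying $p$-groups, and an equivalence induces an isomorphism of fusion systems.

\begin{bth}\label{bT:2}~
\begin{itemize}
\item[(a)] The map $\theta$ identifies $\pi_1(B\F)$ with $S/\hyp(\F)$, and the covering space with fundamental group $R/\hyp(\F)$ is $B\F_R$.
\item[(b)] If the fibre and the base of a fibration are classifying spaces, then so is the total space.
\item[(c)] If some finite regular covering space of $Y$ is a classifying space, then so is $Y\pc$.
\end{itemize}
\end{bth}

Part (a) is \cite[Theorems~B and 4.4]{BCGLO2}. Part (b) is \cite[Theorem~8.3]{Gon}. We need it only if the base is $BQ$ for a $p$-group $Q$ or if the monodromy is trivial, and these cases also follow from \cite[Theorems~D and E]{BCGLO2}. Part (c) is \cite[Theorem~A]{BLOloop}. It is stated there for $p$-local compact groups, but the Sylow group obtained contains that of the covering space with finite index and is thus finite here.

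\smallskip

For the last background result see \cite[Background Theorems~1--3]{He}, which rest on \cite{HeReg,CH}.

\begin{bth}\label{bT:3}
There is a regular locality $(\L,\Delta,S)$ over every saturated fusion system $\F$. Each $\H\subn\L$ is a regular locality over $\F_{S\cap\H}(\H)$. The assignment $\H\mapsto\F_{S\cap\H}(\H)$ is a bijection onto the set of subnormal subsystems of $\F$. It matches partial normal subgroups with normal subsystems, and components with components.
\end{bth}

The \emph{nerve} $\bB\L$ of a partial group $\L$ is the simplicial set whose $n$-simplices are the words of length $n$ in the domain $\D$ of the product. We write $|\L|$ for its realization. If $\L$ is a regular locality over $\F$, then $|\L|\pc\simeq B\F$ (cf. Lemma~\ref{L:Nerve}).

\subsection{Normal subsystems and extensions}

\textbf{For the rest of the introduction let $\F$ and $\E$ be saturated fusion systems over $S$ and $T$ respectively.}

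\begin{defn}
If $\E$ is a subsystem of $\F$, then an \emph{inclusion map} is a map $f\colon B\E\rightarrow B\F$ with $f\theta\simeq\theta|_{BT}$.
\end{defn}

\begin{Th}\label{T:Normal}
Suppose $\E$ is a subsystem of $\F$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\E$ is normal in $\F$;
\item[(ii)] there exist a fibration $B\E\rightarrow X\rightarrow W$ with $W$ connected and a mod $p$ equivalence $X\rightarrow B\F$ whose restriction to the fibre is an inclusion map.
\end{itemize}
Moreover, if $\H$ is a partial normal subgroup of a regular locality $\L$, then $|\L|\rightarrow|\L/\H|$ is a fibre bundle with fibre $|\H|$.
\end{Th}

The proof of Theorem~\ref{T:Normal} is completed in Subsection~\ref{SS:Converse}. No finiteness condition is imposed on $W$ in (ii). This condition is modelled on the homotopy normal maps of Farjoun and Segev \cite{FS}.

\smallskip

Many fibrations lead to the same normal subsystem, and the base cannot always be taken to be $B(\F/T)$ (see Example~\ref{Ex:Base}). The following notion selects one fibration for each extension.

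\begin{defn}~
\begin{itemize}
\item An \emph{extension with kernel $\E$} is a pair $(\F,\E')$, where $\F$ is saturated and $\E\cong\E'\unlhd\F$.
\item A fibration $B\E\rightarrow X\rightarrow W$ with $W$ connected is \emph{tight} if the covering space $W_0$ of $W$ which corresponds to the kernel of the monodromy $\pi_1(W)\rightarrow\Out(B\E)$ is a classifying space.
\item Two fibrations are \emph{equivalent} if there are equivalences between their total spaces and between their bases which commute up to homotopy with the projections.
\end{itemize}
\end{defn}

\begin{Th}\label{T:Classify}~
\begin{itemize}
\item[(a)] Let $B\E\rightarrow X\rightarrow W$ be tight. Then $X\pc\simeq B\F$ for some saturated fusion system $\F$, the inclusion of the fibre identifies $\E$ with a normal subsystem of $\F$, and $W\pc\simeq B(\F/T)$.
\item[(b)] This gives a bijection from the equivalence classes of tight fibrations with fibre $B\E$ to the isomorphism classes of extensions with kernel $\E$.
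\end{itemize}
\end{Th}

Theorem~\ref{T:Classify} is proved in Subsection~\ref{SS:Classify}. It gives the extension theory of fusion systems the same shape as that of groups. Indeed, fibrations with fibre $B\E$ are classified by maps to $B\haut(B\E)$, and this space fibres over $B\Out(B\E)$ with fibre $K(Z(\E),2)$. So once $W$ and the monodromy are fixed, there is a single obstruction in $H^3(W;Z(\E))$. If it vanishes, then the lifts of the monodromy are parametrized by $H^2(W;Z(\E))$.

\subsection{Centralizers and normalizers as mapping spaces}

To recover a tight fibration from the pair $(\F,\E)$, we imitate the construction of the normalizer of a maximal torus by Dwyer and Wilkerson \cite{DW}.

\begin{defn}\label{D:Universal}
Set $\A:=\haut(B\E)$. Given a map $f\colon B\E\rightarrow Y$, let $M(f)$ be the union of the components $\map(B\E,Y)_{f\alpha}$ with $\alpha\in\A$. The \emph{universal fibration} of $f$ is the fibration of homotopy orbit spaces
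\[B\E\longrightarrow X(f):=(B\E\times M(f))_{h\A}\longrightarrow W(f):=M(f)_{h\A}.\]
Evaluation defines a map $X(f)\rightarrow Y$ which extends $f$.
\end{defn}

Suppose $B\E\rightarrow X\rightarrow W$ is a fibration with $W$ connected, and $X\rightarrow Y$ extends $f$. Then the associated principal $\A$-fibration maps equivariantly to $M(f)$. Hence $X\rightarrow W$ is pulled back from the universal fibration, compatibly with the maps to $Y$.

\smallskip

For subnormal $\E$, let $C_\F(\E)$ and $N_\F(\E)$ be the subsystems defined in \cite{He}. The first of these is a fusion system over the largest subgroup $C_S(\E)$ of $S$ whose centralizer contains $\E$. It is Aschbacher's centralizer \cite[Chapter~6]{Asch} if $\E$ is normal.

\begin{Th}\label{T:Maps}
Suppose $\E$ is subnormal in $\F$. Then an inclusion map $f\colon B\E\rightarrow B\F$ exists, and the following hold for every such $f$.
\begin{itemize}
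\item[(a)] Every inclusion map is homotopic to $f\alpha$ for a self-equivalence $\alpha$ of $B\E$ with $\alpha\theta\simeq\theta$. If $p$ is odd, then $f$ is unique up to homotopy.
\item[(b)] If $\E$ is fully $\F$-centralized, then $\map(B\E,B\F)_f\simeq BC_\F(\E)$.
\item[(c)] If $\E$ is fully $\F$-normalized, then $X(f)\pc\simeq BN_\F(\E)$.
\end{itemize}
\end{Th}

Parts (a) and (b) are proved after Theorem~\ref{T:Fibres}, and part (c) at the end of Section~\ref{S:Main}. The hypotheses in (b) and (c) can always be met by passing to an $\F$-conjugate of $\E$.

\smallskip

Part (b) was known if $\E$ is the fusion system of a $p$-group and if $\E=\F$. These cases are contained in Background Theorem~\ref{bT:1}, and the first one goes back to Dwyer and Zabrodsky \cite{DZ}. An interpretation of the subgroup $C_S(\E)$ in terms of linking systems was given by Semeraro \cite{Sem}. Example~\ref{Ex:Weak} shows that (b) fails for weakly normal subsystems: the mapping space need not be a classifying space at all.

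\subsubsection*{Organization of the paper}
Section~\ref{S:Prelim} contains auxiliary results, mostly on mapping spaces. The theorems are proved in Section~\ref{S:Main}, where the central step is Theorem~\ref{T:Fibres}. Section~\ref{S:Examples} contains the two examples mentioned above and an application to finite groups.

\section{Preliminaries}\label{S:Prelim}

\textbf{Throughout this section let $\E$ be a saturated fusion system over $T$.}

\smallskip

Recall from \cite[Section~II.5]{AKO} that, for a strongly closed subgroup $R$, the morphisms between overgroups of $R$ induce a saturated fusion system $\E/R$ over $T/R$. Moreover, every morphism of $\E$ induces a morphism of $\E/R$.

\subsection{Nerves and decompositions}

The first lemma is due to Gonz\'alez \cite[Appendix~A]{Gon}. We include a short proof.

\begin{lemma}\label{L:Nerve}
Let $\H$ be a linking locality over $\E$ with transporter category $\T$. Then $|\T|\rightarrow|\H|$ is an equivalence. Hence $|\H|\pc\simeq B\E$, compatibly with the maps from $BT$.
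\end{lemma}

\begin{proof}
The chains $P_0\rightarrow\cdots\rightarrow P_n$ in $\T$ over a given $n$-simplex of $\bB\H$ form a poset under inclusion, and this poset has a largest element. So the nerves of these posets form a bisimplicial set equivalent to $\bB\H$. Read in the other direction, its $m$th term is the nerve of the transporter category of flags $P^0\leq\cdots\leq P^m$ of objects. The inclusion of $\T$ as constant flags has the right adjoint $P^\bullet\mapsto P^0$. Thus the bisimplicial set is also equivalent to the nerve of $\T$. Finally, the homotopy type of a linking system does not depend on its set of objects; see \cite[Theorem~3.5]{BCGLO1} and \cite[Theorem~A and Section~7]{He19}.
\end{proof}

\begin{notation}
Write $\fX(\E)$ for the set of subgroups of $T$ which contain a member of $\E^{cr}$. Its members are centric and are objects of every linking locality over $\E$. Let $\mO$ be the orbit category of $\E$ with object set $\fX(\E)$.
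\end{notation}

A category has \emph{bounded limits} if there is a $d$ such that $\lim^i$ vanishes for $i>d$ on all contravariant functors to $\mathbb{Z}_{(p)}$-modules. This holds for $\mO$ and for the orbit category of all $p$-subgroups of a finite group (see \cite[Corollary~3.4]{BLO2} and its proof).

\begin{lemma}\label{L:Decomp}
Let $\H$ be a linking locality over $\E$.
\begin{itemize}
\item[(a)] There are a functor $\tB$ from $\mO$ to spaces with $\tB P\simeq BP$ and a mod $p$ equivalence $\hocolim_\mO\tB\rightarrow|\H|$. Its restriction to $(\tB P)_{h\Out_\E(P)}\simeq BN_\H(P)$ is induced by the inclusion.
\item[(b)] $|\mO|$ is $\Fp$-acyclic. In particular, $\map(|\mO|,Y)\simeq Y$ for every $p$-complete space $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Take the left homotopy Kan extension of the one-point functor along the projection to $\mO$ from the transporter category on $\fX(\E)$, as in \cite[Proposition~2.2]{BLO2}. Then use Lemma~\ref{L:Nerve} and the change of objects cited in its proof.

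\smallskip

\textbf{(b)} Extend the constant functor $\Fp$ by zero to the centric orbit category, and filter it by functors concentrated on one conjugacy class. By \cite[Proposition~3.2]{BLO2}, the class of $P$ contributes $\Lambda^*(\Out_\E(P);\Fp)$. If $P\neq T$, then $p$ divides $|\Out_\E(P)|$, and these groups vanish as the action is trivial. If $P=T$, then $\Out_\E(P)$ is a $p'$-group and only $\Lambda^0=\Fp$ remains \cite[Proposition~6.1]{JMO}.
\end{proof}

\subsection{Two lemmas on mapping spaces}

\begin{lemma}\label{L:Null}~
\begin{itemize}
\item[(a)] If some covering space of a connected space $W$ is a classifying space, then $W\rightarrow\map(B\E,W)_0$ is an equivalence.
\item[(b)] If $\E$ is a subsystem of a saturated fusion system $\F$ and $f$ is an inclusion map, then the homotopy groups of $\map(B\E,B\F)_f$ are finite $p$-groups.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} The claim says that all pointed maps $\Sigma^nB\E\rightarrow W$ with $n\geq 1$ are null. As these suspensions are simply connected, we may assume that $W$ is a classifying space. Then Background Theorem~\ref{bT:1}(c) and Lemma~\ref{L:Decomp} give
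\[\holim_P\map(\tB P,W)_0\simeq\map(|\mO|,W)\simeq W.\]

\smallskip

\textbf{(b)} The space is a component of $\holim_P\map(\tB P,B\F)_\theta$, and the homotopy groups of each term are finite $p$-groups. As $\mO$ is finite with bounded limits, the claim follows from the spectral sequence \cite[XI.7]{BK}.
\end{proof}

\begin{lemma}\label{L:Lift}
Let $Y$ be a connected space such that $\pi_1(Y)$ is finite and $\pi_n(Y)$ is a finite $p$-group for $n\geq 2$. Let $Q$ be a $p$-group.
\begin{itemize}
\item[(a)] $[BQ,Y]\rightarrow[BQ,Y\pc]$ is a bijection.
\item[(b)] If the image of $\pi_1(\map(BQ,Y)_u)$ in $\pi_1(Y)$ is a $p$-group, then $\map(BQ,Y)_u\rightarrow\map(BQ,Y\pc)_u$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $Y$ has only finitely many non-trivial homotopy groups. Set $\Gamma:=\pi_1(Y)$ and let $\tilde Y$ be the universal cover. Consider the functor $F(\Gamma/R):=\tilde Y/R$ on the orbit category of all $p$-subgroups $R$ of $\Gamma$. The $\Gamma$-space $\hocolim\Gamma/R$ has contractible fixed point sets under all $p$-subgroups of $\Gamma$. These fixed point sets are the fibres of
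\[\hocolim\map(BQ,F)\longrightarrow\map(BQ,Y),\]
so this map is an equivalence. Taking $Q=1$ gives $\hocolim F\simeq Y$.

\smallskip

For $Q_0\leq Q$, each space $\map(BQ_0,\tilde Y/R)$ has finitely many components. Each of these has finitely many non-trivial homotopy groups, all of them finite $p$-groups. So these spaces are $p$-complete with finite cohomology in each degree. For such a diagram over a finite category with bounded limits, \cite[Proposition~4.2]{BLO2} states that
\[(\hocolim\map(BQ,F))\pc\simeq\map(BQ,(\hocolim F)\pc).\]
Hence $\map(BQ,Y)\pc\simeq\map(BQ,Y\pc)$.

\smallskip

In general let $Y_n$ be the Postnikov sections of $Y$. Completion preserves the connectivity of maps \cite[I.6.2]{BK}, so $Y\pc\simeq\holim(Y_n)\pc$. All components of $\map(BQ,Y_n)$ and of its completion have finite fundamental group. Thus no $\lim^1$-terms occur on the level of components, and (a) follows by passing to the limit.

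\smallskip

For (b), let $I_n$ be the image of $\pi_1(\map(BQ,Y_n)_u)$ in $\Gamma$. The kernel of this homomorphism is a $p$-group. The $I_n$ decrease, and by finiteness their intersection is the image of $\pi_1(\map(BQ,Y)_u)$. So for large $n$, all homotopy groups of $\map(BQ,Y_n)_u$ are finite $p$-groups, and this space is $p$-complete. Now pass to the limit again.
\end{proof}

\subsection{A group theoretic lemma}

If $U$ is a normal $p$-subgroup of a finite group $K$, then the automorphisms of $K$ which are trivial on $U$ and on $K/U$ form a $p$-group. We use this fact repeatedly.

\begin{lemma}\label{L:Group}
Let $H$ be a subnormal subgroup and $D$ a normal subgroup of a finite group. Suppose $D$ is of characteristic $p$ and $Z:=H\cap D\leq Z(D)$. Then $[D,O^p(H)]\leq Z$ and $[O^p(D),O^p(H)]=1$.
\end{lemma}

\begin{proof}
Set $Q:=O_p(D)$. Then $Z\leq Q$ and $Z\unlhd HD$. By \cite[Lemma~2.15]{He}, $Q$ normalizes $O^p(H)$, so $[Q,O^p(H)]\leq Z$. A $p'$-element of $C_D(Q/Z)$ centralizes $Q$ and is therefore trivial. Hence $C_D(Q/Z)\leq Q$, which gives $[D,O^p(H)]\leq Q$. Now $O^p(H)$ acts trivially on $D/Q$ and on $Q/Z$, and thus on $D/Z$. This is the first claim. It implies that $D$ normalizes $O^p(H)Z$ and acts trivially on $Z$ and on $O^p(H)Z/Z$. The second claim follows.
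\end{proof}

\section{Mapping spaces and extensions}\label{S:Main}

Until the end of Subsection~\ref{SS:Inclusion} we assume the following hypothesis.

\begin{hypo}\label{H:main}
Let $(\L,\Delta,S)$ be a regular locality over $\F$ and $\H\subn\L$. Set
\[\tT:=S\cap E(\L),\quad G:=N_\L(\tT),\quad H:=\H\cap G,\quad T:=S\cap\H,\quad\E:=\F_T(\H).\]
Let $\M$ be the product of the components of $\L$ which are not components of $\H$, and set $T^\perp:=S\cap\M$. Identify $B\E=|\H|\pc$ and $B\F=|\L|\pc$, and let $\iota\colon B\E\rightarrow B\F$ be the inclusion map induced by $\H\subseteq\L$.
\end{hypo}

We list the results we need from \cite{He}.

\begin{lemma}[Henke]\label{L:Henke}~
\begin{itemize}
\item[(a)] $G$ is a finite group of characteristic $p$ with $S\in\Syl_p(G)$. It acts on $\L$ by automorphisms, and $\L=E(\L)G$. Moreover, $H=N_\H(S\cap E(\H))$ is subnormal in $G$, and $\H=E(\H)H$.
\item[(b)] $E(\L)\subseteq\H\M\subn\L$ and $\tT=(S\cap E(\H))T^\perp$. The product $\H\M$ is a central product. In particular, entrywise multiplication is a surjective simplicial map $\bB\H\times\bB\M\rightarrow\bB(\H\M)$, $(u,v)\mapsto uv$.
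\item[(c)] $N_G(\H)$ is of characteristic $p$ and normalizes $\M$. The subsystem $\E$ is fully normalized if and only if $N_S(\H)\in\Syl_p(N_G(\H))$. If so, then $T$ is fully centralized, and $\bN_\L(\H):=E(\L)N_G(\H)$ is a regular locality over $N_\F(\E)$. It has $\H$, $\M$ and $C_\L(\H)$ as partial normal subgroups, and the fusion system of the last one is $C_\F(\E)=C_{N_\F(\E)}(\E)$.
\item[(d)] $C_S(\E)=C_S(\H)$. If $T$ is fully centralized, then $\hyp(C_\F(T))\leq C_S(\E)$ and $C_\F(\E)=C_\F(T)_{C_S(\E)}$.
\item[(e)] $C_{N_\F(\E)}(T)=C_\F(T)$ and $\Aut_{N_\F(\E)}(T)=\Aut_\F(T)\cap\Aut(\E)$.
\item[(f)] If $U\leq N_S(\H)$, then every $\phi\in\Hom_\F(U,S)$ has the form $c_g\circ\psi$, where $g\in G$ and $\psi$ is a morphism in $\F_{\tT U}(E(\L)U)\subseteq N_\F(\E)$.
\item[(g)] Let $P\in\fX(\E)$. Then $PT^\perp\in\Delta$. A component $\K$ of $\L$ is a component of $\H$ if and only if $P\cap\K\not\leq Z(\K)$. If $\E_1$ is a subnormal subsystem of $\E$ over $T_1$, then $P\cap T_1\in\fX(\E_1)$.
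\end{itemize}
\end{lemma}

\begin{proof}
All numbers refer to \cite{He}. For (a) see 2.11, 2.14 and 3.3, and for (b) see 3.2 and its proof. Part (c) is contained in 3.3, 3.6, 3.9, 3.31 and 3.40. For (d) see 3.34 and 3.40, for (e) see 3.15 and 3.29, and for (f) see 3.11, 3.12 and 3.3(b). If $P\in\E^{cr}$, then the statements of (g) are shown in the proofs of 3.19 and 3.17 and in 2.5. They pass to overgroups of $P$ in $T$.
\end{proof}

\subsection{Some fibre bundles}

Call a simplicial map a \emph{bundle} with fibre $F$ if its pullback along every simplex $\Delta^n$ of the base is isomorphic over $\Delta^n$ to $\Delta^n\times F$. Its realization is then a fibre bundle \cite[III.4]{GZ}. Our local trivializations come from the following extension of the action of $G$.

\begin{lemma}\label{L:Translate}
For $w=(f_1,\dots,f_n)\in\D$ and $\mathbf g=(g_0,\dots,g_n)\in G^{n+1}$, the word
\[w\cdot\mathbf g:=(g_0^{-1}f_1g_1,\dots,g_{n-1}^{-1}f_ng_n)\]
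is defined and lies in $\D$. These actions of the groups $G^{n+1}$ are compatible with the simplicial operators. In particular, $c_g$ is homotopic to the identity of $|\L|$ for every $g\in G$.
\end{lemma}

\begin{proof}
The subgroup $T^*:=S\cap F^*(\L)$ is strongly closed and normalized by $G$, and $S_w\cap T^*\in\Delta$ (see \cite[Lemma~2.14]{He} and its proof). Hence
\[(g_0^{-1},f_1,g_1,g_1^{-1},f_2,\dots,f_n,g_n)\in\D\mbox{ via }(S_w\cap T^*)^{g_0}.\]
The axioms of a partial group now give the first two claims. For the last one, the tuples $(1,\dots,1,g,\dots,g)$ define a simplicial homotopy.
\end{proof}

\begin{lemma}\label{L:Cover}~
\begin{itemize}
\item[(a)] Let $\N$ be a partial subgroup of $\L$ and $A\leq N_G(\N)$. Then $\N A$ is a partial subgroup, and its $n$-simplices are the words $w\cdot\mathbf a$ with $w\in\bB_n\N$ and $\mathbf a\in A^{n+1}$. The map $\N A\rightarrow A/(A\cap\N)$ which sends $xa$ to the class of $a$ is a homomorphism. On nerves it is a bundle with fibre $\bB\N$.
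\item[(b)] If $A\leq C_G(\H)$, then multiplication is a homomorphism $\H\times\M A\rightarrow\L$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} If $xa=x'a'$, then $aa'^{-1}=x^{-1}x'\in\N$, so the map is well-defined. Let $v=(x_1b_1,\dots,x_nb_n)\in\D$ with $x_i\in\N$ and $b_i\in A$. Setting $a_0:=1$ and $a_i:=b_1\cdots b_i$, the word $w:=v\cdot\mathbf a^{-1}$ has its entries in $\N$. So $v=w\cdot\mathbf a$ has the product $\Pi(w)b_1\cdots b_n$. This gives all claims but the last.

\smallskip

For fixed $\mathbf a\in A^{n+1}$, the map $w\mapsto w\cdot\mathbf a$ is a bijection from $\bB_n\N$ to the set of simplices over the image of $(a_0^{-1}a_1,\dots,a_{n-1}^{-1}a_n)$. By Lemma~\ref{L:Translate}, these bijections for the faces and degeneracies of $\mathbf a$ form a trivialization.

\smallskip

\textbf{(b)} As $A$ centralizes $\H$, the entrywise product of $u\in\bB_n\H$ and $v\cdot\mathbf a\in\bB_n(\M A)$ is $(uv)\cdot\mathbf a$. By Lemmas~\ref{L:Henke}(b) and \ref{L:Translate}, this lies in $\D$ and is compatible with the simplicial operators.
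\end{proof}

\begin{prop}\label{P:Bundle}
Suppose $\H\unlhd\L$. Then $\bB\L\rightarrow\bB(\L/\H)$ is a bundle with fibre $\bB\H$. Moreover, $|\L/\H|$ has a finite regular covering space over which the monodromy is trivial and whose $p$-completion is a classifying space.
\end{prop}

\begin{proof}
By \cite[Sections~3 and 4]{Ch22}, the quotient map $\rho\colon\L\rightarrow\L/\H$ is a homomorphism with kernel $\H$. It is surjective on simplices, and its fibres are the maximal cosets of $\H$. A coset has at most $|\H|$ elements. For $m\in\M$, the coset $\H m$ has exactly $|\H|$ elements and is thus a fibre of $\rho$.

\smallskip

Set $Z:=\H\cap\M$. Then $Z$ centralizes $\H$ and $\M$, so it is a subgroup of $G$ which is central in $\H\M$. If $m,m'\in\M$ have the same image, then $m'=zm$ with $z\in\H$, and $z=m'm^{-1}\in Z$.

\smallskip

Let $v\in\bB_n\M$. We claim that $u\mapsto uv$ is a bijection from $\bB_n\H$ to the set of simplices over $\rho(v)$. It is injective by cancellation. A simplex over $\rho(v)$ has its entries in $\H\M$, so it has the form $u'v'$ with $\rho(v')=\rho(v)$. By the previous paragraph, $v'=v\cdot\mathbf z$ for some $\mathbf z\in Z^{n+1}$. Hence $u'v'=(u'\cdot\mathbf z)v$, which proves the claim.

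\smallskip

We have $\L=(\H\M)G$, and $G$ normalizes $\H\M$. So by Lemma~\ref{L:Cover}(a), every simplex of $\bB(\L/\H)$ has the form $\rho(v\cdot\mathbf g)$ with $v\in\bB_n\M$. The action of $\mathbf g$ permutes the fibres of $\rho$. Thus $u\mapsto(uv)\cdot\mathbf g$ is a bijection from $\bB_n\H$ to the set of simplices over $\rho(v\cdot\mathbf g)$. These bijections are compatible with the simplicial operators, so $\rho$ is a bundle.

\smallskip

The homomorphism $\L\rightarrow G/(G\cap\H\M)$ factors through $\L/\H$ and so defines a finite regular covering space $W_1$ of $|\L/\H|$. By Lemma~\ref{L:Cover}(a), the pullback of $|\L|$ to $W_1$ is equivalent to $|\H\M|$, which is also its restriction to $|\rho(\M)|$. Therefore $|\rho(\M)|\rightarrow W_1$ is an equivalence.

\smallskip

We saw above that $\rho(\M)\cong\M/Z$. A central quotient of a linking locality is a linking locality \cite[Section~9]{He19}, so $(W_1)\pc$ is a classifying space by Lemma~\ref{L:Nerve}. Finally, multiplication trivializes the pullback of the bundle to $|\M|$, and $\pi_1|\M|\rightarrow\pi_1|\M/Z|$ is onto. So the monodromy is trivial over $W_1$.
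\end{proof}

\subsection{Centralizers of centric subgroups}

Our next goal is to show that the spaces $\map(BP,B\F)_\theta$ with $P\in\fX(\E)$ have a common universal cover if $\H$ has no non-trivial $p$-group as a quotient. Note that $C_\H(P)=Z(P)$ for such $P$, because $P$ is centric and $N_\H(P)$ is of characteristic $p$.

\begin{lemma}\label{L:NormalCase}
Suppose $\H\unlhd\L$, and let $P\in\fX(\E)$ be fully $\F$-centralized. Then $C_\F(\E)$ has $p$-power index in $C_\F(P)$.
\end{lemma}

\begin{proof}
Set $R:=C_S(\H)$, $\mD:=C_\F(\E)$ and $\G:=C_\F(P)$. Then $\mD\unlhd\F$, so $R$ is strongly closed. As $T^\perp\leq R$, Lemma~\ref{L:Henke}(g) shows that $N_U:=N_\L(UR)$ is a group whenever $P\leq U\leq T$. It normalizes $R$ and $UR\cap T=U$. Let $K_U$ be the centralizer of $U$ in $N_U$, and notice that $K_T\leq K_P$.

\smallskip

Let $x$ be a $p'$-element of $K_U$. Both $K_U$ and $\H\cap N_U$ are normal in $N_U$, so
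\[[N_T(U),x]\leq\H\cap K_U=Z(U).\]
Hence $x$ centralizes $N_T(U)$. Repeating this argument, we obtain $O^p(K_P)=O^p(K_T)$.

\smallskip

As $C_S(T)\in\Syl_p(K_T)$, the hyperfocal subgroup theorem and Lemma~\ref{L:Henke}(d) give
\[C_S(T)\cap O^p(K_T)\leq\hyp(C_\F(T))\leq R.\]
So $K_P/R$ has a normal $p$-complement. Every $\G$-morphism between overgroups of $R$ is conjugation by an element of $K_P$. Thus all automorphism groups in $\G/R$ are $p$-groups, which implies $\hyp(\G)\leq R$.

\smallskip

Now $\mD=C_\F(T)_R\subseteq\G_R$. Since $\mD$ is invariant under conjugation by $\F$-morphisms, it satisfies the Frattini condition in $\G_R$ by \cite[Proposition~I.6.4]{AKO}. The group $\Aut_{\G_R}(R)$ is generated by $\Inn(R)$ and by $p'$-elements. The latter are induced by elements of $O^p(K_P)=O^p(K_T)$, so they lie in $\mD$. Hence $\mD=\G_R$.
\end{proof}

For the rest of this subsection we assume in addition:

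\begin{hypo}\label{H:perfect}
Suppose $\H=E(\H)O^p(H)$. Set
\[\H_1:=F^*(\H),\quad T_1:=S\cap\H_1,\quad\E_1:=\F_{T_1}(\H_1),\]
\[D:=C_G(\H_1),\quad\C:=\M\,O^p(D).\]
\end{hypo}

By \cite[Theorems~2--4]{HeReg}, we have $\H_1=E(\H)O_p(\H)\unlhd\H$ and $C_\H(\H_1)\subseteq\H_1$. In particular, Lemma~\ref{L:Henke} applies to $\H_1$ with the same $\M$.

\begin{lemma}\label{L:C}
The group $O^p(D)$ centralizes $\H$. If $\E_1$ is fully normalized, then $\C$ is a regular locality over $O^p(C_\F(\E_1))$ with Sylow subgroup $S\cap\C$.
\end{lemma}

\begin{proof}
The group $D$ is normal in $N_G(\H_1)$ and thus of characteristic $p$. Moreover, $H\subn N_G(\H_1)$ and $H\cap D\subseteq\H_1$, so that $H\cap D\leq Z(D)$. By Lemma~\ref{L:Group}, $O^p(D)$ centralizes $O^p(H)$. It also centralizes $E(\H)$, and hence all of $\H$.

\smallskip

Suppose $\E_1$ is fully normalized. An element of $C_\L(\H_1)$ which normalizes $T^\perp$ normalizes $\tT$ and so lies in $D$. Hence the Frattini argument \cite[Lemma~2.11]{He} gives $C_\L(\H_1)=\M D$. By Lemma~\ref{L:Cover}(a), $\C$ is the kernel of a homomorphism from $\M D$ to a $p$-group. So $\C\unlhd C_\L(\H_1)$, and $\C$ is a regular locality. Let $\G$ be its fusion system.

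\smallskip

As $C_S(\H_1)\in\Syl_p(D)$, we have $C_\L(\H_1)=\C\,C_S(\H_1)$. Thus $O^p(\G)=O^p(C_\F(\E_1))$ by \cite[Lemma~3.18(a)]{He}. A homomorphism $\C\rightarrow\Fp$ is trivial on $O^p(D)$. It is also trivial on each component $\K$, since the fusion system of $\K$ is quasisimple and so $H^1(|\K|;\Fp)=0$. Therefore $H^1(B\G;\Fp)=0$, which means that $\G=O^p(\G)$.
\end{proof}

\begin{lemma}\label{L:OpCentralizer}
Let $P\in\fX(\E)$ and $P_1:=P\cap T_1$.
\begin{itemize}
\item[(a)] $C_S(P_1)\leq N_S(\H_1)$.
\item[(b)] If $P$ and $P_1$ are fully $\F$-centralized and $\E_1$ is fully normalized, then $O^p(C_\F(P))=O^p(C_\F(\E_1))$.
\item[(c)] There are $h\in\H$ and $g\in G$ with $P^h\leq T$ and $T^g\leq S$ such that the hypotheses of (b) hold for $(\H^g,(P^h)^g)$ in place of $(\H,P)$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $O:=O_p(\E_1)$. Then $\H_1=E(\H)O$, and $O\leq P_1\in\fX(\E_1)$. As $G$ permutes the components of $\L$, Lemma~\ref{L:Henke}(g) yields:
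\begin{equation}\label{E:Detect}
\mbox{if $g\in N_G(O)$ and $Q,Q^g\in\fX(\E_1)$ for some $Q$, then $g\in N_G(\H_1)$.}
\end{equation}
Taking $Q=P_1$ proves \textbf{(a)}.

\smallskip

\textbf{(b)} Let $U\leq C_S(P_1)$ and let $\phi\in\Hom_\F(P_1U,S)$ be the identity on $P_1$. By (a), we can apply Lemma~\ref{L:Henke}(f) to $\H_1$ and write $\phi=c_g\circ\psi$ with $g\in G$ and $\psi$ in $N_\F(\E_1)$. As $\E_1\unlhd N_\F(\E_1)$, we have $\psi(O)=O$ and $\psi(P_1)\in\fX(\E_1)$. So $g\in N_G(\H_1)$ by \eqref{E:Detect}, and $\phi$ is a morphism in $N_\F(\E_1)$. This shows that $C_\F(P_1)=C_{N_\F(\E_1)}(P_1)$.

\smallskip

Lemma~\ref{L:NormalCase}, applied to $\H_1\unlhd\bN_\L(\H_1)$, now gives $\G:=O^p(C_\F(\E_1))=O^p(C_\F(P_1))$. By Lemmas~\ref{L:C} and \ref{L:Cover}(b),
\[\G\subseteq C_\F(P)\subseteq C_\F(P_1).\]
Hence $\G$ has $p$-power index in $C_\F(P)$ as well, and $O^p(C_\F(P))=O^p(\G)=\G$.

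\smallskip

\textbf{(c)} There is $\phi\in\Hom_\F(P,S)$ such that $\phi(P)$ and $\phi(P_1)$ are fully centralized. Indeed, first make $\phi(P)$ fully centralized. Then compose with a morphism on $N_S(\phi(P_1))$ which takes $\phi(P_1)$ to a fully normalized subgroup.

\smallskip

Write $\phi=c_g\circ\psi$ as in Lemma~\ref{L:Henke}(f). Then $\psi$ is a composite of conjugation maps by elements $hm\in\H\M$. By \cite[Theorem~1(d)]{HeReg}, applied in $\H\M$, such a map agrees on subgroups of $T$ with conjugation by $h$. So $\psi$ is a morphism in $\E$. As $P$ is an object of $\H$, we get $\psi=c_h$ for some $h\in\H$.

\smallskip

Since $H^g\subn G$, both $T^g$ and $S\cap H^g$ are Sylow $p$-subgroups of $H^g$. Choose $x\in H$ with $T^{xg}=S\cap H^g$, and replace $(h,g)$ by $(hx^{-1},xg)$. Then $P^h\leq T$ and $T^g\leq S$. We may therefore assume that $P$ and $P_1$ are fully centralized.

\smallskip

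Finally, choose $S_0\in\Syl_p(N_G(\H_1))$ containing $N_S(\H_1)$, and conjugate $S_0$ into $S$ by an element of $G$. This makes $\E_1$ fully normalized. As $TC_S(P_1)\leq S_0$ by (a), the images of $P$ and $P_1$ are still fully centralized.
\end{proof}

Set $C:=|\C|\pc$. By Lemmas~\ref{L:C} and \ref{L:Cover}(b), multiplication induces a map
\[\mu\colon B\E\times C\longrightarrow B\F\]
which extends $\iota$. For $P\in\fX(\E)$, let $\pi(P)$ be the fundamental group of $\map(BP,B\F)_\theta$. It is a $p$-group. The extension of $\theta$ to $BN_\H(P)$ defines an action of $N_\H(P)/P=\Out_\E(P)$ on $\pi(P)$.

\begin{prop}\label{P:Local}
The space $C$ is a simply connected classifying space, and the following hold for every $P\in\fX(\E)$.
\begin{itemize}
\item[(a)] The map $C\rightarrow\map(BP,B\F)_\theta$ adjoint to $\mu$ is, up to equivalence, the universal covering.
\item[(b)] The natural homomorphism $Z(P)\rightarrow\pi(P)$ has central image, and its kernel is $Z_0:=T\cap\C$.
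\item[(c)] $O^p(\Out_\E(P))$ acts trivially on the cokernel of this homomorphism.
\end{itemize}
\end{prop}

\begin{proof}
The assertions are not affected if we replace $P$ by $P^h$ with $h\in\H$, since $h$ is an isomorphism in the transporter category of $\H$. Nor are they affected by applying the automorphism $c_g$ of $\L$ for $g\in G$ with $T^g\leq S$. So by Lemma~\ref{L:OpCentralizer}(c), we may assume the hypotheses of Lemma~\ref{L:OpCentralizer}(b).

\smallskip

Then $\map(BP,B\F)_\theta\simeq BC_\F(P)$, and $C\simeq BO^p(C_\F(P))$ by Lemma~\ref{L:C}. The map in (a) is compatible with the maps from $B(S\cap\C)$. By Background Theorem~\ref{bT:2}(a), it lifts to a self-map of $BO^p(C_\F(P))$ compatible with $\theta$, and this is an equivalence. This proves (a) and shows that
\[\pi(P)=C_S(P)/(S\cap\C).\]
As $Z_0\leq C_T(P)=Z(P)$, part (b) follows.

\smallskip

For (c), let $N$ be the normalizer of $P$ in the group $N_\L(PT^\perp)$, and set $K:=C_N(P)$. Both groups are of characteristic $p$ \cite[Lemma~2.16]{He}. Since $\H$ centralizes $T^\perp$, we have $N_\H(P)=\H\cap N\subn N$. Moreover, $N_\H(P)\cap K=Z(P)$. Lemma~\ref{L:Group} gives
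\[[K,O^p(N_\H(P))]\leq Z(P).\]
The map $BN\rightarrow B\F$ induces an $N_\H(P)$-equivariant homomorphism from $K=\pi_1(\map(BP,BN))$ to $\pi(P)$. By Lemmas~\ref{L:OpCentralizer}(a) and \ref{L:Henke}(c), $C_S(P)$ normalizes $T^\perp$ and thus lies in $K$. So this homomorphism is onto, and (c) follows.
\end{proof}

\subsection{The space of inclusion maps}\label{SS:Inclusion}

We now drop Hypothesis~\ref{H:perfect}. For a space $Y$ with a given map from $BT$, let $\Phi(\H,Y)$ be the fibre of
\[\map(|\H|,Y)\longrightarrow\map(BT,Y)\]
over that map. So $\Phi(\H,Y)$ is the space of extensions from $BT$ to $|\H|$. For the map $\theta$, this space turns out not to depend on the ambient fusion system.

\begin{theorem}\label{T:Fibres}
Composition with $\iota$ is an equivalence $\Phi(\H,B\E)\rightarrow\Phi(\H,B\F)$. The components of these spaces are contractible.
\end{theorem}

\begin{proof}
Consider the contravariant functors
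\[M_\E(P):=\map(\tB P,B\E)_\theta\simeq BZ(P)\mbox{ and }M_\F(P):=\map(\tB P,B\F)_\theta\]
on $\mO$. By Lemma~\ref{L:Decomp}(a), the two spaces in the theorem are the fibres of $\holim M_\E\rightarrow M_\E(T)$ and of $\holim M_\F\rightarrow M_\F(T)$. Each component of $\holim M_\E$ is aspherical with fundamental group $\lim Z(P)\leq Z(T)$. So $\Phi(\H,B\E)$ has contractible components, and only the first claim remains.

\smallskip

In Steps 1 and 2 we assume Hypothesis~\ref{H:perfect}. Let $\bar M(P)\simeq B\pi(P)$ be the first Postnikov section of $M_\F(P)$. We show that both squares in
\[
\begin{array}{ccccc}
\holim M_\E&\longrightarrow&\holim\bar M&\longleftarrow&\holim M_\F\\
\downarrow&&\downarrow&&\downarrow\\
M_\E(T)&\longrightarrow&\bar M(T)&\longleftarrow&M_\F(T)
\end{array}
\]
are cartesian. As $M_\E\rightarrow\bar M$ factors through $M_\F$, this proves the claim in that case. Fix $y\in\holim\bar M$. We compare the horizontal fibres over $y$.

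\smallskip

\emph{Step~1: The left square is cartesian.} Let $F(P)$ be the fibre of $M_\E(P)\rightarrow\bar M(P)$ over $y$. We have to show that $\holim F\rightarrow F(T)$ is an equivalence.

\smallskip

The cokernel of $Z(P)\rightarrow\pi(P)$ acts regularly on $\pi_0F(P)$, naturally in $P$. By Proposition~\ref{P:Local}(c), a $p'$-element of $\Out_\E(P)$ commutes with this action. The centralizer of a regular permutation $p$-group is a $p$-group. Hence $O^p(\Out_\E(P))$ acts trivially on $\pi_0F(P)$.

\smallskip

Given $x\in\pi_0F(T)$, let $x_P\in\pi_0F(P)$ be its image under the inclusion $P\leq T$. The morphisms $\phi\colon P\rightarrow Q$ with $\phi^*(x_Q)=x_P$ are closed under composition and restriction. They include the inner automorphisms of $T$ and, as just seen, all $p'$-automorphisms. By Alperin's Fusion Theorem they include all morphisms of $\mO$. Thus $\lim\pi_0F\rightarrow\pi_0F(T)$ is a bijection.

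\smallskip

For each $x$, the components $x_P$ form a subfunctor $F_x$ of $F$. By Proposition~\ref{P:Local}(b), its values are equivalent to $BZ_0$. As $\H$ centralizes $Z_0$, all morphisms induce the identity on $Z_0$. So $\holim F_x$ is the space of sections of a fibration over $|\mO|$ with fibre $BZ_0$ and trivial monodromy. By Lemma~\ref{L:Decomp}(b), this fibration is trivial and $\holim F_x\rightarrow F_x(T)$ is an equivalence. This completes Step~1.

\smallskip

\emph{Step~2: The right square is cartesian.} By Step~1, we may assume that $y$ is the image of a point of $\holim M_\E$, that is, of a map $\alpha\colon\hocolim\tB\rightarrow B\E$. Then $\mu\circ(\alpha\times\id_C)$ defines a natural transformation from the constant functor $C$ to $M_\F$. By Proposition~\ref{P:Local}(a), it is the universal covering at each object. It therefore identifies the fibre of $M_\F\rightarrow\bar M$ over $y$ with the constant functor $C$. Since $\map(|\mO|,C)\simeq C$ by Lemma~\ref{L:Decomp}(b), Step~2 is complete.

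\smallskip

\emph{Step~3: The general case.} Set $\H':=E(\H)O^p(H)$ and $T':=S\cap\H'$. By Lemmas~\ref{L:Henke}(a) and \ref{L:Cover}(a), we have $\H'\unlhd\H=\H'T$. Moreover, $E(\H')=E(\H)$ and $O^p(\H'\cap G)=O^p(H)$. So $\H'$ satisfies Hypothesis~\ref{H:perfect}, both inside $\H$ and inside $\L$. Hence the first map and the composite in
\[\Phi(\H',|\H'|\pc)\longrightarrow\Phi(\H',B\E)\longrightarrow\Phi(\H',B\F)\]
are equivalences, and so is the second map.

\smallskip

By Lemma~\ref{L:Cover}(a), $BT\rightarrow|\H|$ is a map of fibre bundles over $B(T/T')$ which is $BT'\rightarrow|\H'|$ on fibres. So $\Phi(\H,Y)$ is, naturally in $Y$, the space of sections of a fibration over $B(T/T')$ with fibre $\Phi(\H',Y)$. The assertion follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Maps}(a),(b)}]
By Background Theorem~\ref{bT:3}, we may assume Hypothesis~\ref{H:main}. Theorem~\ref{T:Fibres} shows that every inclusion map is homotopic to $\iota\alpha$ for a self-map $\alpha$ with $\alpha\theta\simeq\theta$. Such an $\alpha$ is an equivalence, and it is homotopic to the identity if $p$ is odd. This proves (a), and it reduces (b) to the case $f=\iota$.

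\smallskip

Choose $g\in G$ which conjugates a Sylow $p$-subgroup of $N_G(\H)$ containing $N_S(\H)$ into $S$. Replacing $\H$ by $\H^g$ does not change the mapping space, nor the isomorphism type of $C_\F(\E)$ \cite[Lemma~3.43]{He}. So we may assume that $T$ is fully centralized. By Theorem~\ref{T:Fibres},
\[\map(B\E,B\F)_\iota\longrightarrow\map(BT,B\F)_\theta\simeq BC_\F(T)\]
is a covering up to equivalence. By Background Theorem~\ref{bT:2}(a), its source is $B(C_\F(T)_R)$, where $R\leq C_S(T)$ is the preimage of its fundamental group. In view of Lemma~\ref{L:Henke}(d), it remains to show that $R=C_S(\E)$.

\smallskip

Lemma~\ref{L:Cover}(b) gives a map $|\H|\times BC_S(\H)\rightarrow|\L|$, so $C_S(\E)\leq R$. Conversely, $BR\rightarrow BC_\F(T)$ lifts to the covering. So the map $B(T\times R)\rightarrow B\F$ induced by multiplication extends to $B\E\times BR$. If $\phi\in\Hom_\E(U,T)$, then $(u,r)\mapsto ur$ and $(u,r)\mapsto\phi(u)r$ thus induce homotopic maps $B(U\times R)\rightarrow B\F$. By Background Theorem~\ref{bT:1}(b), $\phi$ extends to an $\F$-morphism on $UR$ which is the identity on $R$. Hence $\E\subseteq C_\F(R)$ and $R\leq C_S(\E)$.
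\end{proof}

\subsection{From fibrations to normal subsystems}\label{SS:Converse}

\textbf{In this subsection $\E$ is any saturated subsystem over $T$ of a saturated fusion system $\F$ over $S$.}

\begin{notation}\label{N:Pullback}
Let $B\E\rightarrow X\rightarrow W$ be a fibration with $W$ connected, and let $e\colon X\rightarrow B\F$ restrict to an inclusion map on the fibre. Given a $p$-group $Q_0$ and a map $\sigma\colon BQ_0\rightarrow W$, let $Y\rightarrow BQ_0$ be the pullback. By Background Theorem~\ref{bT:2}(b), $Y\simeq B\hat\F$ for a saturated fusion system $\hat\F$ over some $\hat S$. The maps from $Y$ to $BQ_0$ and to $B\F$ induce fusion preserving homomorphisms
\[q\colon\hat S\rightarrow Q_0\mbox{ and }\rho\colon\hat S\rightarrow S,\]
and $q$ is onto. We regard $\theta\colon B\hat S\rightarrow Y$ as a map over $BQ_0$.

\smallskip

For $Q\leq Q_0$ set $\hat Q:=q^{-1}(Q)$. By Background Theorem~\ref{bT:2}(a), the pullback of $Y$ to $BQ$ is $B\hat\F_{\hat Q}$. In particular, setting $\hat T:=\ker(q)$ and $\hat\E:=\hat\F_{\hat T}$, the fibre is $B\hat\E$. It follows from Background Theorem~\ref{bT:1}(b) that $\rho$ maps $\hat\E$ isomorphically onto an $\F$-conjugate of $\E$.
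\end{notation}

\begin{lemma}\label{L:Transport}
Let $\phi\colon Q\rightarrow Q'$ be an isomorphism between subgroups of $Q_0$. A homotopy $\sigma|_{BQ}\simeq\sigma\circ B\phi$ induces an equivalence $\lambda\colon B\hat\F_{\hat Q}\rightarrow B\hat\F_{\hat Q'}$. There are an isomorphism of fusion systems $\hat\phi\colon\hat\F_{\hat Q}\rightarrow\hat\F_{\hat Q'}$ and $\chi\in\Hom_\F(\rho(\hat Q),S)$ with
\[\lambda\theta\simeq\theta\circ B\hat\phi,\qquad q\hat\phi=\phi q,\qquad\rho\hat\phi=\chi\rho.\]
\end{lemma}

\begin{proof}
Transport along the homotopy gives an equivalence $\lambda$ which covers $B\phi$ and commutes up to homotopy with the maps to $X$. It induces an isomorphism $\hat\phi$. The second equation holds after changing $\hat\phi$ by an inner automorphism. The existence of $\chi$ follows from Background Theorem~\ref{bT:1}(b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Normal}}]
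The last statement is part of Proposition~\ref{P:Bundle}. Fibrewise $p$-completion of that bundle \cite[I.8]{BK} shows that (i) implies (ii).

\smallskip

Assume (ii), and let $f$ be the resulting inclusion map. The mod $p$ equivalence $X\rightarrow B\F$ factors through the evaluation $e\colon X(f)\rightarrow B\F$. So $e\pc$ has a homotopy section $s\colon B\F\rightarrow X(f)\pc$. By Lemma~\ref{L:Null}(b) and Background Theorem~\ref{bT:1}(d), the space $X(f)$ satisfies the hypothesis of Lemma~\ref{L:Lift}. Hence $s\theta$ lifts to a map $\tau\colon BS\rightarrow X(f)$, and
\begin{equation}\label{E:Stable}
e\tau\simeq\theta\quad\mbox{and}\quad\tau|_{BQ}\simeq\tau\circ B\phi\mbox{ for all }\phi\in\Hom_\F(Q,S).
\end{equation}

\smallskip

Apply Notation~\ref{N:Pullback} to the universal fibration, with $Q_0=S$ and with $\sigma$ the projection of $\tau$. Then $\tau$ gives a section of $Y\rightarrow BS$, which is homotopic to $\theta\circ Bj$ for some $j\colon S\rightarrow\hat S$. The map $qj$ is an inner automorphism. Conjugating $j$ and the homotopy by a suitable element of $j(S)$, we may assume that $qj=\id_S$ and that the homotopy is one of sections. By \eqref{E:Stable}, $\rho j\in\Aut_\F(S)$. Changing $\rho$ by this automorphism, we may also assume that $\rho j=\id_S$.

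\smallskip

Set $T':=\rho(\hat T)$ and $\E':=\rho(\hat\E)$. A normal subsystem is equal to each of its $\F$-conjugates. So it suffices to show that $\E'\unlhd\F$.

\smallskip

\emph{Step~1: If $Q\leq T'$ and $\phi\in\Hom_\F(Q,S)$, then $\phi=\chi\psi'$ for some $\psi'\in\Hom_{\E'}(Q,T')$ and $\chi\in\Aut_\F(T')\cap\Aut(\E')$.}

Apply Lemma~\ref{L:Transport} to the projection of the homotopy in \eqref{E:Stable}. We have $\hat Q=\hat Tj(Q)$ and thus $\rho(\hat Q)=T'$. The isomorphism $\hat\phi$ preserves $\hat T$, and hence also the subsystem $\hat\E$ of $p$-power index over $\hat T$. So $\chi\in\Aut_\F(T')\cap\Aut(\E')$.

\smallskip

Since the homotopy takes place in $X(f)$, the equivalence $\lambda$ respects the sections up to homotopy. By Background Theorem~\ref{bT:1}(b), there is thus a morphism $\psi$ in $\hat\F_{\hat Q}$ with $j\phi=\hat\phi\psi j$ on $Q$. Applying $\rho$ gives
\[\phi=\chi\rho\psi j.\]
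The kernel $K$ of $\rho|_{\hat Q}$ is strongly closed in $\hat\F_{\hat Q}$, and $\hat Q=\hat T\times K$. Via $\rho$ we regard $\G:=\hat\F_{\hat Q}/K$ as a saturated fusion system over $T'$. Then $\psi':=\rho\psi j$ is the morphism of $\G$ induced by $\psi$.

\smallskip

A $p'$-automorphism in $\G$ lifts to a $p'$-automorphism of a subgroup $U\times K$ with $U\leq\hat T$. The lift restricts to $U$, and the restriction lies in $\hat\E$ because $\hat\E$ has $p$-power index. By Alperin's Fusion Theorem, $\G$ is generated by $\Inn(T')$ and its $p'$-automorphisms. Hence $\G\subseteq\E'$, which completes Step~1.

\smallskip

Step~1 shows that $T'$ is strongly closed and that the Frattini condition holds. Taking $Q=T'$, it also shows that $\Aut_\F(T')\leq\Aut(\E')$.

\smallskip

\emph{Step~2: The extension condition holds.} As $\rho$ is injective on the normal subgroup $\hat T$, the group $j(C_S(T'))$ centralizes $\hat T$. So $\rho(C_{\hat S}(\hat T))=C_S(T')$. By \cite[Theorem~I.7.4]{AKO}, $\hat\E\unlhd\hat\F$. Hence every element of $\Aut_{\hat\E}(\hat T)$ extends to an $\hat\F$-automorphism $\alpha$ of $\hat TC_{\hat S}(\hat T)$ with $[C_{\hat S}(\hat T),\alpha]\leq Z(\hat T)$. The image of $\alpha$ under $\rho$ is the required extension in $\F$.
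\end{proof}

\subsection{The classification of extensions}\label{SS:Classify}

We use the notation of Definition~\ref{D:Universal}. For $f\colon B\E\rightarrow Y$, let $M_T(f)$ be the union of the components $\map(BT,Y)_{f\alpha\theta}$ with $\alpha\in\A$. Note that $M(\id)=\A$. We call $f$ \emph{rigid} if the square
\[
\begin{array}{ccc}
M(\id)&\longrightarrow&M(f)\\
\downarrow&&\downarrow\\
M_T(\id)&\longrightarrow&M_T(f)
\end{array}
\]
is cartesian.

\begin{lemma}\label{L:Rigid}~
\begin{itemize}
\item[(a)] Every inclusion map of a subnormal subsystem is rigid.
\item[(b)] The inclusion $i\colon B\E\rightarrow X$ of the fibre of a tight fibration is rigid, and the fibration is equivalent to the universal fibration of $i$.
\item[(c)] Suppose $f=\kappa i$, where $i$ and $f$ are rigid. If $\kappa$ induces an equivalence $M_T(i)\rightarrow M_T(f)$, then the universal fibrations of $i$ and $f$ are equivalent.
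\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} By Theorem~\ref{T:Maps}(a), it suffices to consider $\iota$. All points of $\Phi(\H,B\E)$ are self-equivalences. So Theorem~\ref{T:Fibres} says that the vertical fibres over $\theta$ and $\iota\theta$ agree. Let $\alpha\in\A$, and let $\beta\in\Aut(\E)$ satisfy $\alpha\theta\simeq\theta\circ B\beta$. Precomposition with $\alpha$ and $B\beta$ is a self-equivalence of the square. Hence the fibres over $\alpha\theta$ and $\iota\alpha\theta$ agree as well.

\smallskip

\textbf{(b)} By Lemma~\ref{L:Null}(a), we have $\map(B\E,W)_0\simeq W\simeq\map(BT,W)_0$. As the monodromy acts through $\Out(B\E)$, we get a map between fibre sequences
\[M(\id)\rightarrow M(i)\rightarrow W\quad\mbox{and}\quad M_T(\id)\rightarrow M_T(i)\rightarrow W.\]
So $i$ is rigid. The principal $\A$-fibration associated to $X\rightarrow W$ maps to $M(i)$ over $W$, and this map is the identity on the fibre $\A$. Passing to homotopy orbits gives $W\simeq W(i)$ and $X\simeq X(i)$.

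\smallskip

\textbf{(c)} The map $M_T(\id)\rightarrow M_T(i)$ is onto on components. So rigidity of $i$ and $f$ implies that $M(i)$ is the pullback of $M(f)$ along $M_T(i)\rightarrow M_T(f)$. Hence the $\A$-equivariant map $M(i)\rightarrow M(f)$ is an equivalence.
\end{proof}

\begin{lemma}\label{L:TightExists}
If $\E\unlhd\F$, then the fibration in Theorem~\ref{T:Normal}(ii) can be chosen to be tight.
\end{lemma}

\begin{proof}
Let $X'\rightarrow W':=|\L/\H|$ be the fibrewise completion of the bundle in Proposition~\ref{P:Bundle}. Let $\Gamma\leq\Out(B\E)$ be the image of its monodromy, and let $X_0'\rightarrow W_0'$ be the corresponding $\Gamma$-covering spaces. By that proposition, $W_0'$ has a finite regular covering space $W_1$, with group $\Lambda$ say, such that $(W_1)\pc$ is a classifying space. The map $W_0'\rightarrow((W_1)\pc)_{h\Lambda}$ is a mod $p$ equivalence. So $W_0:=(W_0')\pc$ is a classifying space by Background Theorem~\ref{bT:2}(c).

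\smallskip

As the monodromy over $W_0'$ is trivial, $X_0:=(X_0')\pc\rightarrow W_0$ has fibre $B\E$ by \cite[II.5.1]{BK}. Thus $X_0$ is a classifying space as well. In particular $X_0$ and $W_0$ are $p$-complete, so $X_0'\rightarrow X_0$ and $W_0'\rightarrow W_0$ are mod $p$ equivalences \cite[I.5.2]{BK}. Set
\[X:=(X_0)_{h\Gamma}\mbox{ and }W:=(W_0)_{h\Gamma}.\]
Then $X'\rightarrow W'$ is pulled back from $X\rightarrow W$, and $X'\rightarrow X$ is a mod $p$ equivalence. The map from $\pi_1(W_0')$ to the $p$-group $\pi_1(W_0)$ is onto, since it is onto on $H_1(-;\Fp)$. So the kernel of the monodromy of $X\rightarrow W$ is $\pi_1(W_0)$, and this fibration is tight.
\end{proof}

\begin{lemma}\label{L:TightUnique}
Suppose the fibration in Theorem~\ref{T:Normal}(ii) is tight. Then it is equivalent to the universal fibration of the resulting inclusion map $f$. In particular, $X(f)\pc\simeq B\F$ for every inclusion map $f$ of a normal subsystem.
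\end{lemma}

\begin{proof}
Let $i\colon B\E\rightarrow X$ be the inclusion of the fibre. By Theorem~\ref{T:Normal}, $\E\unlhd\F$. So by Lemma~\ref{L:Rigid}, it suffices to show that $M_T(i)\rightarrow M_T(f)$ is an equivalence. Lemma~\ref{L:Lift}(a) applies to $X$ and shows that this map is bijective on components.

\smallskip

The image of $\pi_1(\map(BT,X)_{i\alpha\theta})$ in $\pi_1(W)$ stabilizes the homotopy class of $\alpha\theta$. The stabilizer of this class in $\Out(B\E)$ is a $p$-group by Background Theorem~\ref{bT:1}(d). The kernel $\pi_1(W_0)$ of the monodromy and the kernel of $\pi_1(X)\rightarrow\pi_1(W)$ are $p$-groups too. Hence Lemma~\ref{L:Lift}(b) applies to every component of $M_T(i)$. This proves the first claim. The second follows with Lemma~\ref{L:TightExists} and Theorem~\ref{T:Maps}(a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Classify}}]
\textbf{(a)} The pullback of $X$ to $W_0$ is a finite regular covering space of $X$. So Background Theorem~\ref{bT:2}(b),(c) gives $X\pc\simeq B\F$ and $W\pc\simeq B\bar\F$, for saturated fusion systems $\F$ over $S$ and $\bar\F$ over $\bar S$. As $\pi_1(X)$ is finite, $X\rightarrow B\F$ is a mod $p$ equivalence. Lemma~\ref{L:Lift} applies to $X$ and to $W$.

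\smallskip

Let $U$ be the kernel of the homomorphism $T\rightarrow S$ induced by $B\E\rightarrow B\F$. By Lemma~\ref{L:Lift}(a), $BU\rightarrow X$ is null. So $\theta\colon BU\rightarrow B\E$ factors through $\Omega W$, and it is null by Lemma~\ref{L:Null}(a). Hence $U=1$. We may thus regard $\E$ as a subsystem of $\F$, and it is normal by Theorem~\ref{T:Normal}.

\smallskip

The projection induces a fusion preserving homomorphism $r\colon S\rightarrow\bar S$ whose kernel $K$ contains $T$. By Lemma~\ref{L:Lift}(a), $BK\rightarrow B\F$ lifts to $X$ and becomes null in $W$. So it factors through $B\E$. Hence $K$ is $\F$-conjugate to a subgroup of $T$, and $K=T$.

\smallskip

Apply Notation~\ref{N:Pullback} to a lift $\sigma\colon B\bar S\rightarrow W$ of $\theta$. Changing $r$ by an element of $\Aut_{\bar\F}(\bar S)$, we may assume that $r\rho=q$. In particular, $r$ is onto. By Lemma~\ref{L:Lift}(a), every isomorphism $\phi$ in $\bar\F$ satisfies the hypothesis of Lemma~\ref{L:Transport}. We obtain $r\chi\rho=q\hat\phi=\phi r\rho$, so $\phi$ is induced by the $\F$-morphism $\chi$. Therefore $\bar\F\cong\F/T$.

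\smallskip

\textbf{(b)} Equivalent fibrations give isomorphic extensions by Background Theorem~\ref{bT:1}(b). Every extension occurs by Lemma~\ref{L:TightExists}. Suppose two tight fibrations give isomorphic extensions. Isomorphisms of fusion systems are induced by equivalences of classifying spaces. So we may assume that both fibrations give the same pair $(\F,\E)$, with inclusion maps $f$ and $f'$. By Theorem~\ref{T:Maps}(a), $M(f)=M(f')$. The two fibrations are thus equivalent by Lemma~\ref{L:TightUnique}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Maps}(c)}]
We may assume Hypothesis~\ref{H:main} and $f=\iota$. By Lemma~\ref{L:Henke}(c), $\iota$ factors through the inclusion map $i\colon B\E\rightarrow|\bN_\L(\H)|\pc=BN_\F(\E)$.

\smallskip

The components of $M_T(i)$ and $M_T(\iota)$ are represented by the maps $\theta\circ B\beta$ with $\beta\in\Aut(\E)$. By Background Theorem~\ref{bT:1}(b) and the second equation in Lemma~\ref{L:Henke}(e), $M_T(i)\rightarrow M_T(\iota)$ is bijective on components. By Background Theorem~\ref{bT:1}(c) and the first equation, it is an equivalence on each of them. Now Lemma~\ref{L:Rigid} gives $X(\iota)\simeq X(i)$. As $\E\unlhd N_\F(\E)$, we have $X(i)\pc\simeq BN_\F(\E)$ by Lemma~\ref{L:TightUnique}.
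\end{proof}

\section{Examples and final remarks}\label{S:Examples}

We first show why the base of a tight fibration must be allowed to differ from the classifying space of the quotient.

\begin{example}\label{Ex:Base}
Let $p$ be odd, let $\E$ be the fusion system of $C_p$, and let $\bar\F$ be the fusion system of the dihedral group $D_{2p}$. The space $B\bar\F$ is $2$-connected. So every fibration over it with fibre $B\E$ is trivial and gives the extension $\E\times\bar\F$.

\smallskip

The fusion systems of $D_{2p^2}$ and of $(C_p\times C_p)\rtimes\{\pm1\}$ are two further extensions with kernel $\E$ and quotient $\bar\F$. Their tight fibrations have the uncompleted space $W=BD_{2p}$ as base, with $W_0=BC_p$.
\end{example}

The next example shows that Theorem~\ref{T:Maps}(b) does not extend to arbitrary saturated subsystems, whichever definition of a centralizer one might adopt.

\begin{example}\label{Ex:Weak}
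Let $p$ be any prime, and let $k$ be a finite field of characteristic $p$ with $|k|>2$. Write $S:=k^3=V_1\oplus V_2\oplus V_3$, and let $A$ be the group of diagonal matrices of determinant $1$. Set
\[\F:=\F_S(S\rtimes A),\quad T:=V_1,\quad\E:=\F_T(T\rtimes k^\times).\]
Then $T$ is strongly closed and $\E$ contains all $\F$-morphisms between subgroups of $T$. So $\E$ is weakly normal in $\F$.

\smallskip

The space $M$ of inclusion maps is the space of homotopy fixed points of $k^\times$ on $\map(BT,B\F)_\theta$. It is non-empty and connected, because $k^\times$ is a $p'$-group and the homotopy groups of the latter space are finite $p$-groups.

\smallskip

Assume $M\simeq B\G$ for a saturated fusion system $\G$ over $R$. The adjoint $B\E\times BR\rightarrow B\F$ of $\theta$ induces a homomorphism $\rho\colon T\times R\rightarrow S$. Pick $1\neq\lambda\in k^\times$. By Background Theorem~\ref{bT:1}(b), there is $a\in A$ with $\rho\circ(\lambda\times\id_R)=a\circ\rho$. Then $a$ has first entry $\lambda$ and fixes $\rho(R)$ elementwise. As $\det(a)=1$, it follows that $\rho(R)\leq V_2$ or $\rho(R)\leq V_3$.

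\smallskip

On the other hand, embed $k^\times$ in $A$ by $\lambda\mapsto(\lambda,1,\lambda^{-1})$. This gives a homomorphism $(T\rtimes k^\times)\times V_2\rightarrow S\rtimes A$ and hence a map $BV_2\rightarrow M$. That map factors through $BR$, so $V_2\leq\rho(R)$. By symmetry $V_3\leq\rho(R)$, a contradiction. We have shown:

\smallskip

\textit{For every prime $p$ there is a weakly normal subsystem whose space of inclusion maps is connected but is not a classifying space.}
\end{example}

\begin{remark}
Let $K$ be a normal subgroup of a finite group $\Gamma$, let $S\in\Syl_p(\Gamma)$, and set $T:=S\cap K$ and $\E:=\F_T(K)$. The inclusion $i\colon BK\rightarrow B\Gamma$ completes to an inclusion map. So Theorem~\ref{T:Maps}(b) and Lemma~\ref{L:Henke}(d) give
\[\map(BK,B\Gamma\pc)_i\simeq B\bigl(O^p(C_\Gamma(T))\,C_S(\E)\bigr)\pc.\]
If $O_{p'}(K)=1$, then $C_S(\E)=C_S(K)$ by \cite[Theorem~B]{HS}. This last equality uses the $Z^*$-theorem and its analogue for odd primes. Theorems~\ref{T:Normal}--\ref{T:Maps} do not depend on the classification of finite simple groups.
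\end{remark}

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011).

\bibitem{AKO} M.~Aschbacher, R.~Kessar, and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser., vol.~391, Cambridge University Press, 2011.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol.~304, Springer, 1972.

\bibitem{BCGLO1} C.~Broto, N.~Castellana, J.~Grodal, R.~Levi, and B.~Oliver, \emph{Subgroup families controlling $p$-local finite groups}, Proc. London Math. Soc. \textbf{91} (2005).

\bibitem{BCGLO2} C.~Broto, N.~Castellana, J.~Grodal, R.~Levi, and B.~Oliver, \emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{BLO2} C.~Broto, R.~Levi, and B.~Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003).

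\bibitem{BLOloop} C.~Broto, R.~Levi, and B.~Oliver, \emph{An algebraic model for finite loop spaces}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem{CL} N.~Castellana and A.~Libman, \emph{Wreath products and representations of $p$-local finite groups}, Adv. Math. \textbf{221} (2009).

\bibitem{Ch13} A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013).

\bibitem{Ch22} A.~Chermak, \emph{Finite localities I}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{CH} A.~Chermak and E.~Henke, \emph{Fusion systems and localities -- a dictionary}, Adv. Math. \textbf{410} (2022).

\bibitem{DW} W.~G. Dwyer and C.~W. Wilkerson, \emph{Homotopy fixed-point methods for Lie groups and finite loop spaces}, Ann. of Math. \textbf{139} (1994).

\bibitem{DZ} W.~G. Dwyer and A.~Zabrodsky, \emph{Maps between classifying spaces}, Algebraic topology, Barcelona 1986, Lecture Notes in Math., vol.~1298, Springer, 1987.

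\bibitem{FS} E.~D. Farjoun and Y.~Segev, \emph{Crossed modules as homotopy normal maps}, Topology Appl. \textbf{157} (2010).

\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem{GL} G.~Glauberman and J.~Lynd, \emph{Control of fixed points and existence and uniqueness of centric linking systems}, Invent. Math. \textbf{206} (2016).

\bibitem{Gon} A.~Gonz\'alez, \emph{An extension theory for partial groups and localities}, arXiv:1507.04392.

\bibitem{He19} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{HeReg} E.~Henke, \emph{Commuting partial normal subgroups and regular localities}, Mem. Amer. Math. Soc. \textbf{291} (2023), arXiv:2103.00955.

\bibitem{He} E.~Henke, \emph{Normalizers and centralizers of subnormal subsystems of fusion systems}, arXiv:2109.14038.

\bibitem{HS} E.~Henke and J.~Semeraro, \emph{Centralizers of normal subgroups and the $Z^*$-theorem}, J. Algebra \textbf{439} (2015).

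\bibitem{JMO} S.~Jackowski, J.~McClure, and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions}, Ann. of Math. \textbf{135} (1992).

\bibitem{O10} B.~Oliver, \emph{Extensions of linking systems and fusion systems}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{O13} B.~Oliver, \emph{Existence and uniqueness of linking systems: Chermak's proof via obstruction theory}, Acta Math. \textbf{211} (2013).

\bibitem{OV} B.~Oliver and J.~Ventura, \emph{Extensions of linking systems with $p$-group kernel}, Math. Ann. \textbf{338} (2007).

\bibitem{Sem} J.~Semeraro, \emph{Centralizers of subsystems of fusion systems}, arXiv:1402.4981.

\end{thebibliography}

\end{document}
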